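\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\GW}{\mathsf{GW}}
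\newcommand{\Ent}{\mathsf{Ent}}
\newcommand{\Hel}{\mathsf{Hel}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\argmin}{argmin}

\begin{document}

\title[The JKO Theorem for the Gromov--Wasserstein Distance]{The Jordan--Kinderlehrer--Otto Theorem for the Gromov--Wasserstein Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gromov--Wasserstein (GW) gradient flows of measures on $\R^d$ have so far been constructed for the inner product variant of the distance, whose optimal couplings come from Brenier maps. We construct them for M\'emoli's original distance, which compares pairwise Euclidean distances. For the entropy plus radial confinement and interaction energies, and for any initial law with finite entropy and fourth moment, we prove that the GW minimizing movement scheme converges modulo isometries, for every choice of minimizers and without passing to subsequences. The limit is the unique finite-energy solution of a nonlocal Fokker--Planck equation, in which every pair of particles exerts friction along the line joining them. It is also the marginal flow of a weakly well-posed McKean--Vlasov diffusion. For strongly log-concave targets, the relative entropy decays at a sharp exponential rate that depends on neither the dimension nor the initial law. We also identify the metric tensor of the GW distance and prove a Benamou--Brenier formula for its intrinsic metric. The construction uses neither Monge maps nor geodesic convexity. It rests on a rigidity estimate for couplings of small distortion and on a stability estimate in Hellinger distance.
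\end{abstract}
\maketitle

\section{Introduction}

The theorem of Jordan, Kinderlehrer, and Otto (JKO) \cite{JKO98} obtains the Fokker--Planck equation (FPE) as the limit of proximal steps for the free energy in the $2$-Wasserstein distance. It ties the geometry of optimal transport to parabolic equations and diffusion processes \cite{Ott01,AGS08}. When distributions represent shapes, only the mutual distances between points matter. The natural metric is then the Gromov--Wasserstein (GW) distance of M\'emoli \cite{Mem11}, which Sturm \cite{Stu23} calls the $L^2$-distortion distance:
\begin{equation}\label{eq:GW}
\GW(\mu,\nu)\coloneqq\left(\inf_{\pi\in\Pi(\mu,\nu)}\iint\big(|x-x'|-|y-y'|\big)^2\,d\pi(x,y)\,d\pi(x',y')\right)^{1/2}.
\end{equation}
Here $\mu,\nu$ are probability measures on $\R^d$ and $\Pi(\mu,\nu)$ is the set of their couplings. This paper proves the JKO theorem for \eqref{eq:GW}.

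Gradient flows of measures on $\R^d$ in a GW geometry were introduced by Zhang, Goldfeld, Greenewald, Mroueh, and Sriperumbudur \cite{ZGG+24}. They work with the inner product GW (IGW) distance, in which $|x-x'|$ is replaced by $x\cdot x'$. This variant reduces to a finite-dimensional family of quadratic transport problems, and its optimal couplings are induced by maps. Their construction uses both facts, together with a convexity assumption on the functional. Karumanchi, Goldfeld, Kato, and Zhang \cite{KGKZ26} showed that the Gaussian relative entropy violates this assumption. They constructed its IGW flow from a local convexity estimate, represented it by a linear stochastic differential equation (SDE), and proved exponential convergence. They asked what happens for other rotationally invariant targets, whether McKean--Vlasov dynamics appear, and whether such equations have a physical meaning.

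The IGW tools are not available for \eqref{eq:GW}. The kernel $|x-x'|$ has infinite rank, no analogue of Brenier's theorem is at hand, and GW geodesics generally leave the class of Euclidean spaces. There is also a new degeneracy: moving a distant point sideways barely changes its distances to the bulk of the measure. To our knowledge, neither existence nor uniqueness of an entropy gradient flow for \eqref{eq:GW} was known in dimension $d\ge2$.

\subsection{Contributions}
We consider free energies $\sF$ made of the entropy, a radial confinement about the mean, and a radial interaction. No convexity is assumed. The limiting dynamics are
\begin{equation}\label{eq:intro}
\partial_t\rho_t+\nabla\cdot(\rho_tv_t)=0,\qquad
2\int\frac{(x-x')(x-x')^\intercal}{|x-x'|^2}\big(v_t(x)-v_t(x')\big)\,d\rho_t(x')=-\nabla\frac{\delta\sF}{\delta\rho}(\rho_t)(x).
\end{equation}

First, we describe the local geometry of $\GW$. A coupling with distortion $\varepsilon$ is within $O(\varepsilon)$ of an isometry in a weighted $L^2$ norm (Lemma~\ref{lem:rigidity}). This lets us extract velocity fields directly from couplings. It also shows that the integral operator in \eqref{eq:intro} is the metric tensor of $\GW$ (Theorem~\ref{thm:BB}).

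Next comes our main result, Theorem~\ref{thm:main}. The system \eqref{eq:intro} has a global solution, which is unique up to rigid motions and Lipschitz in the initial datum. Every GW--JKO sequence converges to it. Existence requires propagating fourth moments along the scheme, which we do through the moments of the pairwise distances. For uniqueness, we differentiate the Jensen--Shannon divergence of two solutions. The leading term is the GW metric tensor at the harmonic mean of the two densities, and it absorbs the nonlocal errors.

Finally, we represent the flow by a McKean--Vlasov SDE (Theorem~\ref{thm:SDE}) and prove a sharp exponential rate of convergence (Theorem~\ref{thm:exp}). The flow of the entropy alone, which we call the GW heat flow, becomes an isotropic Gaussian in the long run (Corollary~\ref{cor:heat}).

\subsection{Related literature}
The closest works are \cite{ZGG+24,KGKZ26}. From \cite{ZGG+24} we take the idea of aligning successive iterates, the description of the flow by a mobility operator, and the form of the Benamou--Brenier formula. The use of entropy to keep covariances nondegenerate follows \cite{KGKZ26}. Sturm \cite{Stu23} constructed gradient flows of semiconcave functionals on the completed space of all metric measure spaces; these generally do not remain Euclidean. See \cite{DLV25} for Monge maps in GW problems, \cite{BEH+25} for transport metrics modulated by the covariance, and \cite{MvRS26} for the Wasserstein space modulo rigid motions, where moving frames are used as in our Lemma~\ref{lem:frame}.

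Square-root comparisons between Gromov-type distances and distances modulo Euclidean isometries are discussed in \cite{MN24}. Our linear estimate is proved by trilateration and classical scaling, whose stability for finite configurations is studied in \cite{AJP20}. The operator in \eqref{eq:intro} is of the type found in peridynamics \cite{Sil00}. For nonlocal Korn and rigidity inequalities on domains with Lebesgue measure, see \cite{Men12,Sco26,HM26}. We need versions that are uniform over a class of measures on all of $\R^d$. Proving uniqueness through the Jensen--Shannon divergence is Gajewski's method \cite{Gaj94}; see also \cite{CJ18}. Here it is applied to a nonlocal mobility that depends on the solution.

\subsection{Organization}
Section~\ref{sec:background} introduces the functional, the scheme, and the mobility operator. Section~\ref{sec:geometry} states the geometric results, and Section~\ref{sec:main} states the results on the flow. They are proved in Sections~\ref{sec:pfgeometry} and~\ref{sec:pfmain}. Section~\ref{sec:discussion} lists open questions, and two appendices prove the auxiliary results.

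\section{Background and Preliminaries}\label{sec:background}

\subsection{Notation}
Fix $d\ge1$. We write $|\cdot|$ for the Euclidean and Frobenius norms, $\jb{x}=(1+|x|^2)^{1/2}$, and $|x\wedge\xi|^2=|x|^2|\xi|^2-(x\cdot\xi)^2$. The centered ball of radius $R$ is $\cB_R$, and $\Iso$ is the isometry group of $\R^d$. For $x\ne x'$, set
\[
\nn=\nn(x,x')\coloneqq\frac{x-x'}{|x-x'|},
\]
and let $\nn(x,x)=0$. A prime on a random vector, or on a random pair, denotes an independent copy.

Let $\cP_2(\R^d)$ be the set of probability measures with finite second moment, and let $\W_p$ be the $p$-Wasserstein distance. The mean of $\rho$ is $m_\rho$, and $\Var(\rho)=\tr\Cov(\rho)$. Absolutely continuous measures are identified with their densities. We write $\Ent(\rho)=\int\rho\log\rho$, which is $+\infty$ if there is no density, $\sH(\cdot\|\cdot)$ for relative entropy, and $\Hel(\rho,\sigma)=\|\sqrt\rho-\sqrt\sigma\|_{L^2}$. For $\rho\in W^{1,1}_{\mathrm{loc}}$, the score is $s_\rho=\nabla\rho/\rho$. The Gaussian law $\mathcal N(0,qI)$ is $\gamma_q$. Since Gaussians minimize $\Ent$ at given covariance,
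\begin{equation}\label{eq:maxent}
\Ent(\rho)+\tfrac d2\ge-\tfrac12\log\det\big(2\pi\Cov(\rho)\big)\ge-\tfrac d2\log\big(2\pi\Var(\rho)/d\big).
\end{equation}
We work in the classes
\[
\cK_\Lambda\coloneqq\Big\{\rho\in\cP_2(\R^d):\int|x|^4\,d\rho\le\Lambda,\ \Ent(\rho)\le\Lambda\Big\},\qquad\cK\coloneqq\bigcup_{\Lambda\ge1}\cK_\Lambda .
\]
Each $\cK_\Lambda$ is convex and $\W_2$-compact. Constants in $\lesssim$ may depend on $d$, $\Lambda$, the time horizon $T$, and the potentials $V,U$ below.

\begin{lemma}[Nondegeneracy]\label{lem:nondeg}
Let $\rho\in\cK_\Lambda$ and let $\mu\le4\rho$ be a probability density. Then $\mu\in\cK_{\Lambda'}$ with $\Lambda'\lesssim1$, and $\Cov(\mu)\gtrsim I$. If $Y\sim\mu$ and $A$ is a symmetric matrix, then
\[
\E\big[\big((Y-Y')\cdot A(Y-Y')\big)^2\big]\gtrsim|A|^2 .
\]
\end{lemma}
The proof is in Appendix~\ref{app:A}.

\subsection{The GW--JKO scheme}
The function $\GW$ is a pseudometric on $\cP_2(\R^d)$, invariant under applying an isometry to either argument \cite{Mem11,Stu23}. Its integrand is continuous and nonnegative, so optimal couplings exist and $\GW$ is weakly lower semicontinuous. The triangle inequality and $\E|X-X'|^2=2\Var(X)$ give
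\begin{equation}\label{eq:GWW}
\sqrt2\,\big|\Var(\mu)^{1/2}-\Var(\nu)^{1/2}\big|\le\GW(\mu,\nu)\le\sqrt2\,\W_2(\mu,\nu).
\end{equation}

\begin{assumption}\label{ass}
The potentials $V,U\in C^2(\R^d)$ are radial, bounded below, and have bounded Hessians.
\end{assumption}
This assumption is in force throughout. The free energy is the $\Iso$-invariant functional
\begin{equation}\label{eq:F}
\sF(\rho)\coloneqq\Ent(\rho)+\int V(x-m_\rho)\,d\rho(x)+\frac12\iint U(x-x')\,d\rho(x)\,d\rho(x').
\end{equation}
If $U=0$, $e^{-V}$ is a probability density, and $\rho$ is centered, then $\sF(\rho)=\sH(\rho\|e^{-V})$. The Wasserstein gradient of $\sF$ is $s_\rho+f_\rho$, where
\[
f_\rho(x)\coloneqq\nabla V(x-m_\rho)-\int\nabla V(x'-m_\rho)\,d\rho(x')+\int\nabla U(x-x')\,d\rho(x').
\]
A \emph{GW--JKO sequence} with step $\tau>0$ starts from $\rho^\tau_0=\rho_0$ and satisfies
\begin{equation}\label{eq:JKO}
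\rho_i^\tau\in\argmin_{\rho\in\cP_2(\R^d)}\ \sF(\rho)+\frac1{2\tau}\GW^2(\rho,\rho_{i-1}^\tau),\qquad i\ge1.
\end{equation}
Its interpolant is $\bar\rho^\tau_t\coloneqq\rho^\tau_{\lceil t/\tau\rceil}$.

\subsection{The mobility operator}
For a density $\rho$ and vector fields $v,w$, define
\begin{align*}
\cL_\rho[v](x)&\coloneqq2\int\nn\nn^\intercal\big(v(x)-v(x')\big)\,d\rho(x'),\\
g_\rho(v,w)&\coloneqq\iint\big[\nn\cdot(v(x)-v(x'))\big]\big[\nn\cdot(w(x)-w(x'))\big]\,d\rho(x)\,d\rho(x').
\end{align*}
Following \cite{ZGG+24}, we call $\cL_\rho$ the \emph{mobility operator}. It is linear in $\rho$, and we also use it for signed densities. It vanishes on the space of rigid fields
\[
\cR\coloneqq\{r:\ r(x)=\Omega x+b,\ \Omega^\intercal=-\Omega,\ b\in\R^d\},\qquad|r|_\cR\coloneqq|\Omega|+|b|.
\]

The degeneracy at infinity is captured by the following norms on $\R^d$:
\[
|v|_x^2\coloneqq\frac{|v|^2+(x\cdot v)^2}{\jb{x}^2},\qquad|\xi|_{x,*}^2\coloneqq|\xi|^2+|x\wedge\xi|^2 .
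\]
The first form has eigenvalue $1$ in the direction of $x$ and $\jb{x}^{-2}$ on $x^\perp$, and the second is its dual. Thus $|v|/\jb x\le|v|_x\le|v|$ and $|\xi|\le|\xi|_{x,*}\le\jb x|\xi|$. Rigid fields satisfy $|r(x)|_x\lesssim|r|_\cR$. Put
\[
\|v\|_\rho^2\coloneqq\int|v(x)|_x^2\,d\rho,\qquad\|\xi\|^2_{\rho,*}\coloneqq\int|\xi(x)|_{x,*}^2\,d\rho,
\]
and let $\cH_\rho,\cH_\rho^*$ be the corresponding Hilbert spaces. For $\rho\in\cK_\Lambda$, H\"older's inequality gives
\begin{equation}\label{eq:43}
\|v\|_{L^{4/3}(\rho)}+\int\jb x|v|\,d\rho\lesssim\|v/\jb x\|_{L^2(\rho)}\le\|v\|_\rho .
\end{equation}

Both $|x\wedge\nn|$ and $|x'\wedge\nn|$ equal the distance from the origin to the line through $x$ and $x'$. Hence $|\nn|_{x,*}=|\nn|_{x',*}\le\min\{\jb x,\jb{x'}\}$. For any signed density $\mu$, it follows that
\begin{equation}\label{eq:Lbound}
|\cL_\mu[v](x)|_{x,*}\le2\int\min\{\jb x,\jb{x'}\}^2\big(|v(x)|_x+|v(x')|_{x'}\big)\,|\mu(x')|\,dx'.
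\end{equation}
The vectors $\nabla V(z)$ and $\nabla U(z)$ are bounded multiples of $z$, and $|x-x'|_{x,*}\lesssim\jb x\jb{x'}$. Both gradients are also Lipschitz. So, for $\rho,\sigma\in\cK_\Lambda$,
\begin{equation}\label{eq:fbound}
|f_\rho(x)|_{x,*}\lesssim\jb x,\qquad\sup_x|f_\rho(x)-f_\sigma(x)|\lesssim\W_1(\rho,\sigma).
\end{equation}

\begin{proposition}[Properties of $\cL_\rho$]\label{prop:L}
Let $\rho\in\cK_\Lambda$.
\begin{enumerate}
\item[(i)] For $v,w\in\cH_\rho$, we have $\|\cL_\rho[v]\|_{\rho,*}\lesssim\|v\|_\rho$ and $g_\rho(v,w)=\int w\cdot\cL_\rho[v]\,d\rho$. Also $g_\rho(v,v)\le2\|v\|_{L^2(\rho)}^2$.
\item[(ii)] (Korn inequality) Let $\omega$ be a Borel function with $\jb x^{-2}\lesssim\omega\le1$. If $v/\jb x\in L^2(\rho)$, then
\begin{equation}\label{eq:korn}
\|v\|_\rho\lesssim g_\rho(v,v)^{1/2}+\sup_{|r|_\cR\le1}\Big|\int\omega\,v\cdot r\,d\rho\Big|.
\end{equation}
Moreover, $\int\omega|r|^2\,d\rho\gtrsim|r|_\cR^2$ for $r\in\cR$.
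\item[(iii)] Let $\cI_\rho\coloneqq\{v\in\cH_\rho:\int v\cdot r\,d\rho=0\ \text{for all }r\in\cR\}$. Suppose that $\xi\in\cH_\rho^*$ satisfies $\int\xi\cdot r\,d\rho=0$ for all $r\in\cR$. Then exactly one $v\in\cI_\rho$ solves $\cL_\rho[v]=\xi$, and $\|v\|_\rho\lesssim\|\xi\|_{\rho,*}$. We write $v=\cL_\rho^{-1}[\xi]$.
\end{enumerate}
\end{proposition}
The proof is in Appendix~\ref{app:A}. The fields in $\cI_\rho$ are those with zero linear and angular momentum.

\section{Rigidity and Riemannian Structure of the GW Distance}\label{sec:geometry}

The following estimate replaces Monge maps in our construction. It holds for every coupling, optimal or not.

\begin{lemma}[Rigidity]\label{lem:rigidity}
Let $(X,Y)$ be a coupling of two centered measures in $\cK_\Lambda$. There is an orthogonal matrix $O$ such that
\[
\E\frac{|X-OY|^2}{\jb X^2}\lesssim\E\big(|X-X'|-|Y-Y'|\big)^2 .
\]
\end{lemma}
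In particular, $\min_O\W_1(\mu,O_\#\nu)\lesssim\GW(\mu,\nu)$ for centered $\mu,\nu\in\cK_\Lambda$.

\begin{definition}[Admissible pair]
A pair $(\rho,v)$ is \emph{admissible} on $[0,T]$ if $t\mapsto\rho_t$ is weakly continuous with values in some $\cK_\Lambda$, the field $v$ is Borel with $\int_0^T\|v_t\|_{\rho_t}^2\,dt<\infty$, and $\partial_t\rho_t+\nabla\cdot(\rho_tv_t)=0$ in the sense of distributions. It is admissible on $[0,\infty)$ if it is admissible on every $[0,T]$. Fields that agree $d\rho_t\,dt$-a.e.\ are identified.
\end{definition}

Write $|\dot\rho_t|=\lim_{h\to0}\GW(\rho_{t+h},\rho_t)/|h|$ for the metric speed. For $\mu,\nu\in\cK$, let $\mathsf d_{\GW}(\mu,\nu)$ be the infimum of the $\GW$-lengths of curves from $\mu$ to $\nu$ that lie in some $\cK_\Lambda$.

\begin{theorem}[Metric tensor and Benamou--Brenier formula]\label{thm:BB}\leavevmode
\begin{enumerate}
\item[(i)] If $(\rho,v)$ is admissible, then $\rho$ is $\GW$-absolutely continuous and $|\dot\rho_t|^2\le g_{\rho_t}(v_t,v_t)$ for a.e.\ $t$.
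\item[(ii)] Let $(\rho_t)_{t\in[0,T]}$ be a $\GW$-absolutely continuous curve of centered measures in $\cK_\Lambda$, with $|\dot\rho|\in L^2(0,T)$. Then there is an admissible pair $(\sigma,w)$ such that $\sigma_t=(O_t)_\#\rho_t$ for orthogonal matrices $O_t$ with $O_0=I$, and $g_{\sigma_t}(w_t,w_t)=|\dot\rho_t|^2$ for a.e.\ $t$.
\end{enumerate}
Consequently, for $\mu,\nu\in\cK$,
\[
\mathsf d_\GW^2(\mu,\nu)=\inf\Big\{\int_0^1g_{\rho_t}(v_t,v_t)\,dt:\ (\rho,v)\text{ admissible},\ \rho_0=\mu,\ \rho_1=Q_\#\nu,\ Q\in\Iso\Big\}.
\]
\end{theorem}

\section{Main Results}\label{sec:main}

\subsection{Well-posedness and convergence of the scheme}

\begin{definition}[GW gradient flow]
An admissible pair $(\rho,v)$ is a \emph{GW gradient flow} of $\sF$ if, for a.e.\ $t$, we have $\rho_t\in W^{1,1}_{\mathrm{loc}}(\R^d)$ and
\begin{equation}\label{eq:flow}
\cL_{\rho_t}[v_t]=-s_{\rho_t}-f_{\rho_t}\qquad\rho_t\text{-a.e.}
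\end{equation}
It is \emph{normalized} if $v_t\in\cI_{\rho_t}$ for a.e.\ $t$.
\end{definition}
Equation \eqref{eq:flow} determines $v_t$ up to a rigid field. Normalization selects the frame in which the total linear and angular momentum vanish. In particular, it keeps the mean fixed.

\begin{theorem}[JKO theorem for $\GW$]\label{thm:main}
Let Assumption~\ref{ass} hold, and let $\rho_0$ be centered with finite entropy and finite fourth moment.
\begin{enumerate}
\item[(i)] There is exactly one normalized GW gradient flow $(\rho,v)$ of $\sF$ on $[0,\infty)$ starting at $\rho_0$. Every GW gradient flow starting at $\rho_0$ has the form $(Q_t)_\#\rho_t$ for an absolutely continuous path $Q_t\in\Iso$.
\item[(ii)] GW--JKO sequences exist for every $\tau>0$. For any choice of them and any $T<\infty$,
\[
\lim_{\tau\to0}\ \sup_{t\in[0,T]}\ \inf_{Q\in\Iso}\W_2(Q_\#\bar\rho^\tau_t,\rho_t)=0,\quad\text{and hence}\quad\lim_{\tau\to0}\ \sup_{t\in[0,T]}\GW(\bar\rho_t^\tau,\rho_t)=0 .
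\]
\item[(iii)] The function $t\mapsto\sF(\rho_t)$ is locally absolutely continuous, and for a.e.\ $t$,
\begin{equation}\label{eq:EDE}
-\frac{d}{dt}\sF(\rho_t)=g_{\rho_t}(v_t,v_t)=|\dot\rho_t|^2 .
\end{equation}
\item[(iv)] The flows starting at centered $\rho_0,\sigma_0\in\cK_\Lambda$ satisfy
\[
\sup_{t\in[0,T]}\ \inf_{Q\in\Iso}\Hel(\rho_t,Q_\#\sigma_t)\le C\,\Hel(\rho_0,\sigma_0),\qquad C=C(d,V,U,\Lambda,T).
\]
\end{enumerate}
\end{theorem}

For the rest of this section, $(\rho,v)$ is the normalized flow of Theorem~\ref{thm:main}.

\subsection{Fokker--Planck equation and SDE representation}
Let $\mu\in\cK\cap W^{1,1}_{\mathrm{loc}}$ satisfy $\|s_\mu\|_{\mu,*}<\infty$. Then $\jb x|\nabla\mu|\in L^1$, so integration by parts gives $\int s_\mu\cdot r\,d\mu=0$ for $r\in\cR$. Radial symmetry of $V$ and $U$ gives $\int f_\mu\cdot r\,d\mu=0$. By Proposition~\ref{prop:L}~(iii), we may define
\[
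v_\mu\coloneqq-\cL_\mu^{-1}[s_\mu+f_\mu],\qquad M_\mu(x)\coloneqq\int\nn\nn^\intercal\,d\mu(x'),\qquad K_\mu(x)\coloneqq\int\nn\nn^\intercal v_\mu(x')\,d\mu(x').
\]
We will see that $M_\mu$ is positive definite and of class $C^1$. Call a weakly continuous curve $(\mu_t)_{t\ge0}$ a \emph{finite-energy curve} if, on every $[0,T]$, it stays in some $\cK_\Lambda$, lies in $W^{1,1}_{\mathrm{loc}}$ for a.e.\ $t$, and satisfies $\int_0^T\|s_{\mu_t}\|^2_{\mu_t,*}\,dt<\infty$.

\begin{theorem}[Nonlinear FPE and McKean--Vlasov representation]\label{thm:SDE}
The curve $\rho$ is the unique finite-energy distributional solution of
\begin{equation}\label{eq:FPE}
\partial_t\mu_t=\nabla\cdot\Big(\tfrac12M_{\mu_t}^{-1}\big(\nabla\mu_t+\mu_tf_{\mu_t}-2\mu_tK_{\mu_t}\big)\Big),\qquad\mu_0=\rho_0 .
\end{equation}
Set $b_\mu\coloneqq M_\mu^{-1}(K_\mu-\frac12f_\mu)+\frac12\nabla\cdot M_\mu^{-1}$, and let $B$ denote a standard Brownian motion. The SDE
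\begin{equation}\label{eq:SDE}
dX_t=b_{\mu_t}(X_t)\,dt+M_{\mu_t}(X_t)^{-1/2}\,dB_t,\qquad\mu_t=\mathrm{Law}(X_t),\quad\mu_0=\rho_0,
\end{equation}
has a weak solution with $\mathrm{Law}(X_t)=\rho_t$ for all $t\ge0$. It is unique in law among weak solutions whose marginals form a finite-energy curve.
\end{theorem}

\begin{remark}[Comparison with the Wasserstein and IGW flows]
If $d=1$, then $M_\mu=1$ and $K_\mu=0$, so \eqref{eq:FPE} is the Wasserstein flow at half speed. If $d\ge2$, the diffusion matrix $M_\mu(x)^{-1}$ depends on the directions in which the mass of $\mu$ is seen from $x$. It grows like $|x|^2$ in directions orthogonal to $x$. In the IGW flow of \cite{KGKZ26}, the diffusion matrix is the inverse second moment matrix and does not depend on $x$.
\end{remark}

\begin{remark}[Mechanical interpretation]
Equation \eqref{eq:flow} is a balance of forces. Each pair of particles feels a friction proportional to the rate at which their distance changes, directed along the line joining them. This is the friction law of dissipative particle dynamics \cite{HK92,EW95}, with a weight independent of the distance. We do not prove a particle limit here.
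\end{remark}

\subsection{Exponential convergence}

\begin{theorem}[Exponential convergence in relative entropy]\label{thm:exp}
Let $U=0$ and let $\nu=e^{-V}$ be a probability density. Suppose that $V=V_1+V_2$, with $\nabla^2V_1\ge\kappa I$ for some $\kappa>0$ and $V_2$ bounded. Set $\lambda=\kappa\,e^{\inf V_2-\sup V_2}$. Then, for all $t\ge0$,
\[
\frac\lambda4\,\GW^2(\rho_t,\nu)\le\sH(\rho_t\|\nu)\le e^{-\lambda t}\,\sH(\rho_0\|\nu).
\]
For $\nu=\gamma_{1/\lambda}$, the factor $e^{-\lambda t}$ cannot be improved, for any $d$ and any $t$.
\end{theorem}

For the standard Gaussian the rate is $1$. By comparison, the rate proved in \cite{KGKZ26} for the IGW flow deteriorates as the initial second moments grow.

\begin{corollary}[Variance identity and GW heat flow]\label{cor:heat}
For all $V,U$ and a.e.\ $t$,
\[
\frac d{dt}\Var(\rho_t)=d-\int x\cdot f_{\rho_t}\,d\rho_t .
\]
If $V=U=0$ and $q=\Var(\rho_0)/d$, then $\Var(\rho_t)=(q+t)d$ and
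\[
\sH(\rho_t\|\gamma_{q+t})\le\frac{q}{q+t}\,\sH(\rho_0\|\gamma_q).
\]
\end{corollary}

\section{Proofs for Section~\ref{sec:geometry}}\label{sec:pfgeometry}

\subsection{Proof of Lemma~\ref{lem:rigidity}}
Let $\pi=\mathrm{Law}(X,Y)$, and set
\[
\delta=|x-x'|-|y-y'|,\qquad\bar\delta(x,y)^2=\int\delta^2\,d\pi(x',y'),\qquad\varepsilon^2=\int\bar\delta^2\,d\pi .
\]
Choose $1\le R\lesssim1$ so that $G=\cB_R\times\cB_R$ has $\pi(G)\ge\frac12$. Let $\hat\pi$ be $\pi$ conditioned on $G$, let $(a,b)$ be its mean, and put
\[
S=\int(x-a)(x-a)^\intercal d\hat\pi,\qquad S_1=\int(x-a)(y-b)^\intercal d\hat\pi .
\]
Lemma~\ref{lem:nondeg} applies to both marginals of $\hat\pi$. In particular $S\gtrsim I$.

Multiply the identity
\begin{equation}\label{eq:squares}
|x-x'|^2-|y-y'|^2=\delta\,\big(|x-x'|+|y-y'|\big)
\end{equation}
by $x'-a$ and integrate against $\hat\pi(dx',dy')$. The terms quadratic in $(x,y)$ disappear. We obtain a constant vector $c$ with
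\[
|S(x-a)-S_1(y-b)-c|\lesssim(1+|x|+|y|)\,\bar\delta(x,y)\qquad\text{for all }x,y.
\]
Averaging over $\hat\pi$ shows that $|c|\lesssim\varepsilon$. The matrix $A=S^{-1}S_1$ therefore satisfies $|A|\lesssim1$ and
\begin{equation}\label{eq:affine}
|x-a-A(y-b)|\lesssim(1+|x|+|y|)\big(\bar\delta(x,y)+\varepsilon\big).
\end{equation}

We next show that $A$ is nearly orthogonal. On $G\times G$, \eqref{eq:squares} and \eqref{eq:affine} give
\[
\big||A(y-y')|^2-|y-y'|^2\big|\lesssim|\delta|+\bar\delta(x,y)+\bar\delta(x',y')+\varepsilon .
\]
The right side has norm $\lesssim\varepsilon$ in $L^2(\hat\pi\otimes\hat\pi)$, so $|A^\intercal A-I|\lesssim\varepsilon$ by Lemma~\ref{lem:nondeg}. Take a polar decomposition $A=OP$. Then $|A-O|=|P-I|\le|P^2-I|\lesssim\varepsilon$, so \eqref{eq:affine} holds with $O$ in place of $A$. Since $X$ and $Y$ are centered, integrating against $\pi$ gives $|a-Ob|\lesssim\varepsilon$. Hence
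\[
|x-Oy|\lesssim(1+|x|+|y|)\big(\bar\delta(x,y)+\varepsilon\big).
\]

If $|y|\le2|x|+4R$, the prefactor is $\lesssim\jb x$. Otherwise $|\delta|\ge|y|/2$ for all $(x',y')\in G$, and so $|x-Oy|\le2|y|\lesssim\bar\delta(x,y)$. In both cases $|x-Oy|\lesssim\jb x(\bar\delta+\varepsilon)$. Squaring and integrating proves the lemma.\qed

\subsection{Limits of discrete curves}
Fix $T$, let $\tau\le1$, and set $N=\lceil T/\tau\rceil$. Call centered measures $\mu^\tau_0,\dots,\mu^\tau_N\in\cK_\Lambda$ \emph{aligned} if, for each $i\ge1$, there is a $\GW$-optimal coupling $(X_i,Y_i)$ of $(\mu_i^\tau,\mu_{i-1}^\tau)$ with
\begin{equation}\label{eq:aligned}
\E\frac{|X_i-Y_i|^2}{\jb{X_i}^2}\lesssim\GW^2(\mu^\tau_i,\mu^\tau_{i-1}),
\end{equation}
the constant being that of Lemma~\ref{lem:rigidity}. By that lemma, any centered sequence in $\cK_\Lambda$ can be aligned by applying orthogonal maps to $\mu_1^\tau,\mu_2^\tau,\dots$ in turn. For $i=\lceil t/\tau\rceil$, set
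\[
\bar\mu^\tau_t=\mu_i^\tau,\qquad X_t^\tau=X_i,\qquad\delta_t^\tau=\frac{|X_i-X_i'|-|Y_i-Y_i'|}{\tau}.
\]

\begin{lemma}[Compactness]\label{lem:compact}
Consider aligned sequences in $\cK_\Lambda$ along a sequence $\tau\to0$, and suppose that $E_\tau\coloneqq\tau^{-1}\sum_{i=1}^N\GW^2(\mu_i^\tau,\mu_{i-1}^\tau)\le\Lambda$. There are a subsequence and an admissible pair $(\rho,v)$ on $[0,T]$ such that:
\begin{enumerate}
\item[(a)] $\sup_{t\le T}\W_2(\bar\mu_t^\tau,\rho_t)\to0$;
\item[(b)] for every continuous $\psi$ on $[0,T]\times\R^d\times\R^d$ with $|\psi|\le C\min\{1,|x-x'|\}$ for some $C$,
\[
\int_0^T\E\big[\delta_t^\tau\,\psi\big(t,X_t^\tau,(X_t^\tau)'\big)\big]\,dt\to\int_0^T\!\!\iint\nn\cdot\big(v_t(x)-v_t(x')\big)\,\psi\,d\rho_t\,d\rho_t\,dt;
\]
\item[(c)] $\int_0^Tg_{\rho_t}(v_t,v_t)\,dt\le\limsup E_\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i=\lceil t/\tau\rceil$, let $D_t^\tau=(X_i-Y_i)/\tau$ and $v_t^\tau(x)=\E[D_t^\tau\,|\,X^\tau_t=x]$. By \eqref{eq:aligned} and the inequalities of H\"older and Jensen,
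\begin{equation}\label{eq:Dbound}
\int_0^T\|D_t^\tau\|_{L^{4/3}}^2\,dt+\int_0^T\!\!\int\frac{|v_t^\tau|^2}{\jb x^2}\,d\bar\mu_t^\tau\,dt\lesssim1 .
\end{equation}
Thus $\W_1(\bar\mu_{t_1}^\tau,\bar\mu_{t_2}^\tau)\lesssim(|t_1-t_2|+\tau)^{1/2}$. The metrics $\W_1$ and $\W_2$ are uniformly equivalent on the compact set $\cK_\Lambda$. The Arzel\`a--Ascoli argument gives (a), with a continuous limit $\rho$.

By \eqref{eq:Dbound} and weak compactness of vector fields with bounded $L^2$ norms \cite[Theorem 5.4.4]{AGS08}, we may assume that $v_t^\tau\,d\bar\mu_t^\tau dt\to v_t\,d\rho_tdt$ against smooth compactly supported functions, with $v/\jb x\in L^2(d\rho_tdt)$. The measures $|v_t^\tau|\,d\bar\mu^\tau_tdt$ give mass $\lesssim1/R$ to $\{|x|>R\}$, and mass $\lesssim\sqrt\ell$ to a time interval of length $\ell$. Therefore, for every $t_1\le T$,
\begin{equation}\label{eq:flux}
\int_0^{t_1}\!\!\int\Psi^\tau\cdot v_t^\tau\,d\bar\mu_t^\tau\,dt\to\int_0^{t_1}\!\!\int\Psi\cdot v_t\,d\rho_t\,dt
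\end{equation}
whenever the $\Psi^\tau(t,x)$ are uniformly bounded and converge locally uniformly to a continuous $\Psi$.

Let $\varphi\in C_c^\infty(\R^d)$. Since $\min\{u,u^2\}\le u^{4/3}$ for $u\ge0$, we have
\[
|\varphi(x)-\varphi(y)-\nabla\varphi(x)\cdot(x-y)|\le C_\varphi|x-y|^{4/3}.
\]
Apply this to $(X_i,Y_i)$, take expectations, and sum over $i\le t_1/\tau$. By \eqref{eq:Dbound}, the total error is $O(\tau^{1/3})$. Then \eqref{eq:flux} yields $\int\varphi\,d(\rho_{t_1}-\rho_0)=\int_0^{t_1}\!\int\nabla\varphi\cdot v_t\,d\rho_t\,dt$, which is the continuity equation.

For (b), we use that for $z\ne0$ and $h\in\R^d$,
\[
0\le|z-h|-|z|+\frac z{|z|}\cdot h\le\min\Big\{2|h|,\frac{|h|^2}{2|z|}\Big\}.
\]
Multiplied by $\min\{1,|z|\}$, this is at most $2|h|^{4/3}$. Take $z=X_i-X_i'$ and $h=\tau(D_t^\tau-(D_t^\tau)')$, so that $z-h=Y_i-Y_i'$. By \eqref{eq:Dbound}, replacing $\delta^\tau_t$ with $\nn\cdot(D_t^\tau-(D^\tau_t)')$ changes the left side of (b) by $O(\tau^{1/3})$. After conditioning on $(X_i,X_i')$, the resulting expression is the left side of \eqref{eq:flux} with $t_1=T$ and
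\[
\Psi^\tau(t,x)=\int\nn(x,x')\big(\psi(t,x,x')+\psi(t,x',x)\big)\,d\bar\mu_t^\tau(x').
\]
The integrand is bounded and continuous, because $\psi$ vanishes on the diagonal. By (a), $\Psi^\tau$ converges locally uniformly to the same integral against $\rho_t$. Now \eqref{eq:flux} gives (b).

The left side of (b) is at most $E_\tau^{1/2}$ times the norm of $\psi$ in $L^2(d\bar\mu_t^\tau d\bar\mu_t^\tau dt)$, and this norm converges to the norm in $L^2(d\rho_td\rho_tdt)$. Continuous functions with compact support off the diagonal are dense in the latter space, since the diagonal is a null set. This proves (c). Finally, \eqref{eq:korn} with $\omega=1$ and \eqref{eq:43} give $\int_0^T\|v_t\|_{\rho_t}^2dt<\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:BB}}
Let $(\rho,v)$ be admissible. By \eqref{eq:43}, $v\in L^{4/3}(d\rho_tdt)$. The superposition principle \cite[Theorem 8.2.1]{AGS08} then provides a process with absolutely continuous paths such that
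\begin{equation}\label{eq:super}
Z_t\sim\rho_t\ \text{ for all }t,\qquad\dot Z_t=v_t(Z_t)\ \text{ for a.e.\ }t.
\end{equation}
Almost surely $Z_t\neq Z_t'$ for a.e.\ $t$, so $\frac d{dt}|Z_t-Z_t'|=\nn\cdot(v_t(Z_t)-v_t(Z_t'))$. Using the coupling $(Z_{t_1},Z_{t_2})$ and Minkowski's inequality,
\[
\GW(\rho_{t_1},\rho_{t_2})\le\int_{t_1}^{t_2}g_{\rho_t}(v_t,v_t)^{1/2}\,dt .
\]
This proves (i).

For (ii), extend the curve as a constant beyond $T$ and align the samples $\rho_{i\tau}$. They satisfy $E_\tau\le\int_0^T|\dot\rho_t|^2dt$. After enlarging $\Lambda$, Lemma~\ref{lem:compact} gives an admissible pair $(\sigma,w)$ with $\sigma_0=\rho_0$, $\GW(\sigma_t,\rho_t)=0$ for all $t$, and $\int_0^Tg_{\sigma_t}(w_t,w_t)\,dt\le\int_0^T|\dot\rho_t|^2dt$. By Lemma~\ref{lem:rigidity}, $\sigma_t$ is an orthogonal image of $\rho_t$. By (i), $g_{\sigma_t}(w_t,w_t)\ge|\dot\sigma_t|^2=|\dot\rho_t|^2$, so equality holds a.e.

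The inequality $\le$ in the formula for $\mathsf d_\GW$ follows from (i). For the reverse inequality, center a rectifiable curve, parametrize it with constant speed, apply (ii), and translate by $m_\mu$.\qed

\section{Proofs for Section~\ref{sec:main}}\label{sec:pfmain}

We use the following chain rule, proved in Appendix~\ref{app:B}.

\begin{lemma}[Chain rule]\label{lem:chain}
Let $(\rho,v)$ be admissible on $[0,T]$, with $\rho_t\in W^{1,1}_{\mathrm{loc}}$ for a.e.\ $t$ and $\int_0^T\|s_{\rho_t}\|_{\rho_t,*}^2dt<\infty$. Then $\Ent(\rho_t)$ and $\sF(\rho_t)$ are absolutely continuous on $[0,T]$, and
\[
\frac d{dt}\Ent(\rho_t)=\int s_{\rho_t}\cdot v_t\,d\rho_t,\qquad\frac d{dt}\sF(\rho_t)=\int(s_{\rho_t}+f_{\rho_t})\cdot v_t\,d\rho_t .
\]
\end{lemma}

The lemma applies to every GW gradient flow. Indeed, \eqref{eq:flow}, \eqref{eq:fbound}, and Proposition~\ref{prop:L}~(i) give the first of the following relations, and the lemma then gives the second:
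\begin{equation}\label{eq:basic}
\|s_{\rho_t}\|_{\rho_t,*}\lesssim1+\|v_t\|_{\rho_t},\qquad\frac d{dt}\sF(\rho_t)=-g_{\rho_t}(v_t,v_t).
\end{equation}

\subsection{Subsequential convergence of the scheme}

\begin{proposition}\label{prop:exist}
Let $\rho_0\in\cK_\Lambda$ be centered. GW--JKO sequences exist. For $\tau$ small and $i\le\lceil T/\tau\rceil$, their centered iterates lie in $\cK_{\Lambda'}$ with $\Lambda'\lesssim1$. Every sequence $\tau\to0$ has a subsequence along which the centered and aligned interpolants converge in $\W_2$, uniformly on $[0,T]$, to a GW gradient flow starting at $\rho_0$.
\end{proposition}

\begin{proof}
\underline{Step 1: minimizers and energy bounds}.
By \eqref{eq:maxent},
\begin{equation}\label{eq:Flower}
\sF(\rho)\ge-C-\tfrac d2\log\big(1+\Var(\rho)\big).
\end{equation}
Together with \eqref{eq:GWW}, this bounds the variance along a minimizing sequence for \eqref{eq:JKO}. After centering, a subsequence converges in $\W_1$ to a centered measure. All terms of the objective are lower semicontinuous along it, so a minimizer exists.

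Replacing the iterates $\rho_i^\tau$, $i\ge1$, by isometric images preserves \eqref{eq:JKO}, so we take them centered. Write $\rho_i=\rho_i^\tau$, $G_i=\GW(\rho_i,\rho_{i-1})$, and $S_i=\sum_{j\le i}G_j^2/\tau$. Minimality gives $S_i\le2(\sF(\rho_0)-\sF(\rho_i))$. For $i\tau\le T+1$, \eqref{eq:GWW} and Cauchy--Schwarz give $\Var(\rho_i)\lesssim1+S_i$. By \eqref{eq:Flower}, $S_i\lesssim1+\log(1+S_i)$. Therefore
\begin{equation}\label{eq:apriori}
S_i\lesssim1,\qquad\Var(\rho_i)\lesssim1,\qquad\Ent(\rho_i)\le\sF(\rho_0)+C\lesssim1 .
\end{equation}

\underline{Step 2: Euler--Lagrange equation}.
Let $(X,Y)$ be any optimal coupling of $(\rho_i,\rho_{i-1})$, and put $\delta_i=|X-X'|-|Y-Y'|$. Let $\zeta$ be a smooth vector field with bounded derivative, and let $T_\varepsilon=\id+\varepsilon\zeta$. The function
\[
\varepsilon\mapsto\sF\big((T_\varepsilon)_\#\rho_i\big)+\frac1{2\tau}\E\big(|T_\varepsilon(X)-T_\varepsilon(X')|-|Y-Y'|\big)^2
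\]
has a minimum at $0$. For small $\varepsilon$, its entropy term is $\Ent(\rho_i)-\int\log\det(I+\varepsilon\nabla\zeta)\,d\rho_i$. Since $X\ne X'$ a.s.\ and $\zeta$ is Lipschitz, we may differentiate every term under the integral. This gives
\begin{equation}\label{eq:EL}
\E\big[\delta_i\,\nn(X,X')\cdot(\zeta(X)-\zeta(X'))\big]=\tau\int(\nabla\cdot\zeta-f_{\rho_i}\cdot\zeta)\,d\rho_i .
\end{equation}

\underline{Step 3: fourth moments}.
For $\alpha\in(0,1)$ and $u\ge0$, define
\[
a(u)=\frac{u^2}{1+\alpha u^2},\qquad\Phi(u)=\int_0^uz\,a(z)\,dz,\qquad\zeta(x)=a(|x|)\,x .
\]
All constants below are independent of $\alpha$. The function $a$ is increasing, with $a(u)\le u^2$, $a(2u)\le4a(u)$, and $ua'(u)\le2a(u)$. Thus $\Phi$ is convex and increasing, and $u^2a(u)/16\le\Phi(u)\le u^2a(u)$. Put $P_i=\iint\Phi(|x-x'|)\,d\rho_i\,d\rho_i$, which is finite. Since $\rho_i$ is centered, Jensen's inequality gives
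\begin{equation}\label{eq:Pi}
\int|x|^2a(|x|)\,d\rho_i\le16P_i .
\end{equation}

Consider the symmetric function
\begin{align*}
\eta(x,x')&\coloneqq\Phi'(|x-x'|)-\nn\cdot(\zeta(x)-\zeta(x'))\\
&=\big(a(|x-x'|)-a(|x|)\big)|x-x'|-\big(a(|x|)-a(|x'|)\big)\,\nn\cdot x' .
\end{align*}
We claim that $|\eta|\lesssim a(|x|)|x'|$ when $|x'|\le|x|$. This is clear for the second term. For the first term, use the mean value theorem if $|x'|\le|x|/2$. Otherwise bound it by $8a(|x|)|x|\le16a(|x|)|x'|$. Since $a(u)^2\le u^2a(u)$, the claim, \eqref{eq:Pi}, and \eqref{eq:apriori} give $\E\,\eta(X,X')^2\lesssim P_i$.

We also have $\nabla\cdot\zeta\lesssim|x|^2$ and $|f_{\rho_i}\cdot\zeta|\lesssim1+|x|^2a(|x|)$, using only the variance bound. By convexity of $\Phi$ and \eqref{eq:EL},
\begin{align*}
P_i-P_{i-1}\le\E\big[\Phi'(|X-X'|)\,\delta_i\big]&=\tau\int(\nabla\cdot\zeta-f_{\rho_i}\cdot\zeta)\,d\rho_i+\E\big[\eta(X,X')\,\delta_i\big]\\
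&\lesssim\tau(1+P_i)+P_i^{1/2}G_i\lesssim\tau(1+P_i)+G_i^2/\tau .
\end{align*}
For small $\tau$, the discrete Gr\"onwall lemma and \eqref{eq:apriori} give $P_i\lesssim1+P_0\lesssim1$. Letting $\alpha\to0$ in \eqref{eq:Pi} bounds the fourth moments. Hence $\rho_i\in\cK_{\Lambda'}$.

\underline{Step 4: passage to the limit}.
Align the iterates, and let $(\rho,v)$ be given by Lemma~\ref{lem:compact}. For $\chi\in C([0,T])$ and $\zeta\in C_c^\infty(\R^d;\R^d)$, the function $\psi=\chi(t)\,\nn\cdot(\zeta(x)-\zeta(x'))$ is allowed in part (b) of that lemma. Using \eqref{eq:EL}, part (a), and \eqref{eq:fbound}, we obtain
\[
\int_0^T\chi(t)\,g_{\rho_t}(v_t,\zeta)\,dt=\int_0^T\chi(t)\int(\nabla\cdot\zeta-f_{\rho_t}\cdot\zeta)\,d\rho_t\,dt .
\]
Let $\zeta$ range over a countable set that is dense in $C_c^1$. For a.e.\ $t$, we find that $\nabla\rho_t=-\rho_t(\cL_{\rho_t}[v_t]+f_{\rho_t})$ as distributions. The right side is integrable, so $\rho_t\in W^{1,1}$ and \eqref{eq:flow} holds.
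\end{proof}

\subsection{Change of frame and stability}
Let $Q_t(x)=O_tx+c_t$ be a path in $\Iso$ of class $H^1(0,T)$, with $Q_0=\id$. Its velocity in the moving frame is the rigid field $r^Q_t(x)=O_t^\intercal(\dot O_tx+\dot c_t)$. For an admissible pair $(\rho,v)$, define
\[
\rho^Q_t=(Q_t)_\#\rho_t,\qquad v_t^Q(Q_t(x))=O_t\big(v_t(x)+r^Q_t(x)\big).
\]
With $Z$ as in \eqref{eq:super}, the process $Q_t(Z_t)$ has velocity $v^Q$. The norms $|\cdot|_x$ and $|\cdot|_{x+c}$ are uniformly equivalent for bounded $c$. Hence $(\rho^Q,v^Q)$ is admissible, and we obtain an action of the group of such paths. The action preserves GW gradient flows, because $\cL_\rho$, $s_\rho$, and $f_\rho$ commute with isometries and $\cL_\rho$ vanishes on $\cR$.

For the stability estimate we need a normalization that discounts the tails. Set $\omega_\rho(x)=\jb{x-m_\rho}^{-2}$. Call a pair \emph{locally normalized} if $\int\omega_{\rho_t}v_t\cdot r\,d\rho_t=0$ for all $r\in\cR$ and a.e.\ $t$.

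\begin{lemma}\label{lem:frame}
Each orbit contains exactly one normalized pair and exactly one locally normalized pair.
\end{lemma}

\begin{proof}
Let $\omega=1$ or $\omega=\omega_{\rho_t}$. By Proposition~\ref{prop:L}~(ii) and \eqref{eq:43}, there is a unique rigid field $r_t(x)=\Omega_tx+b_t$ with $\int\omega(v_t-r_t)\cdot r\,d\rho_t=0$ for all $r\in\cR$. It is measurable in $t$, and $|r_t|_\cR\lesssim\|v_t\|_{\rho_t}$. Both choices of $\omega$ commute with isometries. So $(\rho^Q,v^Q)$ satisfies the corresponding normalization if and only if $r_t^Q=-r_t$ a.e., that is,
\[
\dot O_t=-O_t\Omega_t,\qquad\dot c_t=-O_tb_t .
\]
This linear system has coefficients in $L^2(0,T)$, so it has a unique solution starting at $(I,0)$. The matrix $O_t$ is orthogonal because $\Omega_t$ is skew-symmetric.
\end{proof}

\begin{proposition}[Hellinger stability]\label{prop:stab}
Let $(\rho,v)$ and $(\sigma,\tilde v)$ be locally normalized GW gradient flows on $[0,T]$ with values in $\cK_\Lambda$. Suppose that $\Gamma_t\coloneqq1+\|v_t\|_{\rho_t}+\|\tilde v_t\|_{\sigma_t}$ satisfies $\int_0^T\Gamma_t^2\,dt\le\Lambda$. Then $\Hel(\rho_t,\sigma_t)\lesssim\Hel(\rho_0,\sigma_0)$ for all $t\le T$.
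\end{proposition}

\begin{proof}
We omit the time index and set $0/0=0$. Define
\[
J=\Ent(\rho)+\Ent(\sigma)-2\Ent\Big(\frac{\rho+\sigma}2\Big),\qquad\Delta=\int\frac{(\rho-\sigma)^2}{\rho+\sigma},\qquad\theta=\frac{2\rho\sigma}{\rho+\sigma},\qquad w=v-\tilde v .
\]
For $|u|\le1$ we have $u^2\le(1+u)\log(1+u)+(1-u)\log(1-u)\le2u^2$. Taking $u=(\rho-\sigma)/(\rho+\sigma)$ gives $\Delta/2\le J\le\Delta\le2$. Also $\Hel^2(\rho,\sigma)\le\Delta\le2\Hel^2(\rho,\sigma)$.

The harmonic mean satisfies $\theta\le2\min\{\rho,\sigma\}$ and $\int\theta=1-\Delta/2$. Since $\rho-\theta=\rho\,(\rho-\sigma)/(\rho+\sigma)$, Cauchy--Schwarz gives
\begin{equation}\label{eq:CS}
\int|\varphi|\,|\rho-\theta|\le\Delta^{1/2}\|\varphi\|_{L^2(\rho)}
\end{equation}
for any Borel $\varphi$, and likewise with $\sigma$ in place of $\rho$. In particular,
\begin{equation}\label{eq:W1}
|m_\rho-m_\sigma|\le\W_1(\rho,\sigma)\le\int|x|\,|\rho-\sigma|\lesssim\Delta^{1/2}.
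\end{equation}

\underline{Step 1: the derivative of $J$}.
The mixture $(\rho+\sigma)/2$ has velocity $(\rho v+\sigma\tilde v)/(\rho+\sigma)$ and score $(\rho s_\rho+\sigma s_\sigma)/(\rho+\sigma)$. By convexity of squared norms, it satisfies the hypotheses of Lemma~\ref{lem:chain}. Applying that lemma to the three curves shows that $J$ is absolutely continuous, with
\[
2\dot J=\int w\cdot(s_\rho-s_\sigma)\,\theta .
\]
The operator $\cL_\mu$ is linear in $\mu$, so $\cL_\rho[v]-\cL_\sigma[\tilde v]=\cL_\theta[w]+\cL_{\rho-\theta}[v]-\cL_{\sigma-\theta}[\tilde v]$ holds $\theta$-a.e. By \eqref{eq:flow},
\begin{equation}\label{eq:dJ}
2\dot J=-g_\theta(w,w)-\int w\cdot\xi\,\theta,\qquad\xi\coloneqq\cL_{\rho-\theta}[v]-\cL_{\sigma-\theta}[\tilde v]+f_\rho-f_\sigma .
\end{equation}

\underline{Step 2: the error term}.
In \eqref{eq:Lbound}, bound the minimum by $\jb{x'}$ in the term with $v(x)$, and by $\jb x$ in the term with $v(x')$. With \eqref{eq:CS}, this gives
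\begin{align*}
|\cL_{\rho-\theta}[v](x)|_{x,*}&\le2|v(x)|_x\int\jb{x'}^2|\rho-\theta|\,dx'+2\jb x^2\int|v(x')|_{x'}|\rho-\theta|\,dx'\\
&\lesssim\Delta^{1/2}\big(|v(x)|_x+\jb x^2\|v\|_\rho\big).
\end{align*}
Since $\theta\le2\rho$ and fourth moments are bounded, $\|\cL_{\rho-\theta}[v]\|_{\theta,*}\lesssim\Delta^{1/2}\|v\|_\rho$. The term with $\sigma$ is treated in the same way. By \eqref{eq:fbound} and \eqref{eq:W1}, $\|f_\rho-f_\sigma\|_{\theta,*}\lesssim\Delta^{1/2}$. Altogether,
\begin{equation}\label{eq:xi}
\|\xi\|_{\theta,*}\lesssim\Gamma\Delta^{1/2}.
\end{equation}

\underline{Step 3: coercivity}.
Let $|r|_\cR\le1$. The two local normalizations give
\[
\int\omega_\rho\,w\cdot r\,\theta=\int\omega_\rho\,v\cdot r\,(\theta-\rho)-\int\omega_\sigma\,\tilde v\cdot r\,(\theta-\sigma)-\int(\omega_\rho-\omega_\sigma)\,\tilde v\cdot r\,\theta .
\]
We have $|v\cdot r|\lesssim\jb x^2|v|_x$, and the same for $\tilde v$. Also $\omega_\rho+\omega_\sigma\lesssim\jb x^{-2}$ and $|\omega_\rho-\omega_\sigma|\lesssim|m_\rho-m_\sigma|\jb x^{-2}$. By \eqref{eq:CS} and \eqref{eq:W1}, each of the three integrals is $\lesssim\Gamma\Delta^{1/2}$ in absolute value.

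Suppose that $J\le\frac12$. Then $\Delta\le1$, so $\theta/\!\int\theta\le4\rho$. By Lemma~\ref{lem:nondeg}, the Korn inequality \eqref{eq:korn} applies to this probability density with $\omega=\omega_\rho$. It yields
\begin{equation}\label{eq:coercive}
\|w\|_\theta\lesssim g_\theta(w,w)^{1/2}+\Gamma\Delta^{1/2}.
\end{equation}

\underline{Step 4: conclusion}.
By \eqref{eq:dJ}, \eqref{eq:xi}, and \eqref{eq:coercive}, at a.e.\ time at which $J\le\frac12$,
\[
2\dot J\le-g_\theta(w,w)+C\Gamma\Delta^{1/2}\big(g_\theta(w,w)^{1/2}+\Gamma\Delta^{1/2}\big)\le C'\Gamma^2J .
\]
Let $C_1=e^{C'\Lambda}$. If $C_1J_0<\frac12$, then Gr\"onwall's lemma and continuity show that $J_t\le C_1J_0$ on $[0,T]$. Otherwise $J_t\le2\le4C_1J_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
(i) Take two GW gradient flows on $[0,T]$ starting at $\rho_0$, and pass to the locally normalized pairs in their orbits. Proposition~\ref{prop:stab}, with $\Lambda$ large enough, shows that these have the same densities. Their velocities then agree by \eqref{eq:flow} and \eqref{eq:korn}. So all flows starting at $\rho_0$ lie in a single orbit. This orbit is nonempty by Proposition~\ref{prop:exist}, and it contains exactly one normalized pair by Lemma~\ref{lem:frame}. Uniqueness makes the normalized flows for different $T$ consistent, which gives the flow on $[0,\infty)$.

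(ii) By Proposition~\ref{prop:exist} and (i), every sequence $\tau\to0$ has a subsequence along which the first limit holds. Hence it holds as $\tau\to0$. The second limit follows from \eqref{eq:GWW}.

(iii) The first equality is \eqref{eq:basic}, and $|\dot\rho_t|^2\le g_{\rho_t}(v_t,v_t)$ by Theorem~\ref{thm:BB}~(i). Let $(\sigma,w)$ and $O_t$ be given by Theorem~\ref{thm:BB}~(ii), and put $\hat v_t(x)=O_tv_t(O_t^\intercal x)$. Then $\sF(\sigma_t)=\sF(\rho_t)$, $\|s_{\sigma_t}\|_{\sigma_t,*}=\|s_{\rho_t}\|_{\rho_t,*}$, and $\cL_{\sigma_t}[\hat v_t]=-s_{\sigma_t}-f_{\sigma_t}$. Lemma~\ref{lem:chain} applied to $(\sigma,w)$ gives, for a.e.\ $t$,
\[
g_{\rho_t}(v_t,v_t)=-\frac d{dt}\sF(\sigma_t)=g_{\sigma_t}(\hat v_t,w_t)\le g_{\rho_t}(v_t,v_t)^{1/2}\,|\dot\rho_t| .
\]
This proves the second equality.

(iv) We check that the locally normalized flows satisfy the hypotheses of Proposition~\ref{prop:stab} with uniform constants. Let $(\rho,v)$ now denote one of them. By Proposition~\ref{prop:exist} and (i), the centered version of $\rho_t$ lies in $\cK_{\Lambda'}$ with $\Lambda'\lesssim1$. By \eqref{eq:basic} and \eqref{eq:Flower}, $\int_0^Tg_{\rho_t}(v_t,v_t)\,dt\lesssim1$. Apply \eqref{eq:korn} and \eqref{eq:43} at fixed $t$, in coordinates centered at $m_{\rho_t}$. This gives
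\[
\Big|\frac d{dt}m_{\rho_t}\Big|\le\int|v_t|\,d\rho_t\lesssim g_{\rho_t}(v_t,v_t)^{1/2}.
\]
So $|m_{\rho_t}|\lesssim1$, and $\rho_t\in\cK_{\Lambda''}$ with $\Lambda''\lesssim1$. A second use of \eqref{eq:korn} gives $\int_0^T\|v_t\|^2_{\rho_t}dt\lesssim1$.\qed

\subsection{Proof of Theorem~\ref{thm:SDE}}
\underline{Step 1: the coefficients}.
Let $\mu\in\cK_\Lambda\cap W^{1,1}_{\mathrm{loc}}$ with $\Gamma\coloneqq1+\|s_\mu\|_{\mu,*}<\infty$. Choose $R\lesssim1$ with $\mu(\cB_R)\ge\frac12$. By Lemma~\ref{lem:nondeg}, for every unit vector $\xi$,
\[
1\ge\xi\cdot M_\mu(x)\xi\ge(|x|+R)^{-2}\int_{\cB_R}\big(\xi\cdot(x-x')\big)^2d\mu(x')\gtrsim\jb x^{-2}.
\]
The matrix $M_\mu$ is the convolution of a bounded kernel with $\mu\in W^{1,1}$. Hence it is $C^1$, with $|\nabla M_\mu|\lesssim\|\nabla\mu\|_{L^1}\le\Gamma$. By \eqref{eq:43} and Proposition~\ref{prop:L}~(iii), $|K_\mu|\lesssim\|v_\mu\|_\mu\lesssim\Gamma$. Consequently,
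\begin{equation}\label{eq:coeff}
|M_\mu(x)^{-1}|\lesssim\jb x^2,\qquad|\nabla M_\mu^{-1}(x)|+|b_\mu(x)|\lesssim\Gamma\jb x^4 .
\end{equation}

\underline{Step 2: the FPE}.
Since $\cL_\mu[v_\mu]=2M_\mu v_\mu-2K_\mu$, we have
\begin{equation}\label{eq:current}
\mu v_\mu=-\tfrac12M_\mu^{-1}(\nabla\mu+\mu f_\mu-2\mu K_\mu)=\mu b_\mu-\tfrac12\nabla\cdot(\mu M_\mu^{-1}).
\end{equation}
Along a finite-energy curve, $\int_0^T\|v_{\mu_t}\|_{\mu_t}^2dt<\infty$. The field $v_{\mu_t}(x)$ has a jointly Borel version, as the limit of Galerkin approximations from a fixed countable dense family of test fields. By \eqref{eq:current}, such a curve solves \eqref{eq:FPE} if and only if $(\mu_t,v_{\mu_t})$ is a normalized GW gradient flow starting at $\rho_0$. The curve $\rho$ has finite energy by \eqref{eq:basic}, and $v_t=v_{\rho_t}$. The first assertion now follows from Theorem~\ref{thm:main}~(i).

\underline{Step 3: existence for the SDE}.
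By \eqref{eq:current}, $\rho$ solves the linear equation
\[
\partial_t\rho_t=\tfrac12\nabla^2:(M_{\rho_t}^{-1}\rho_t)-\nabla\cdot(b_{\rho_t}\rho_t).
\]
We use Trevisan's superposition principle \cite[Theorem 2.5]{Tre16}: a weakly continuous probability solution of a linear FPE on $[0,T]$, whose Borel coefficients are integrable against $d\rho_tdt$, is the marginal flow of a solution of the associated martingale problem. Integrability follows from \eqref{eq:coeff} and the fourth moment bound. This gives a weak solution of \eqref{eq:SDE} on every $[0,T]$.

\underline{Step 4: uniqueness in law}.
Consider a weak solution on $[0,T]$ whose marginals have finite energy. By It\^o's formula and \eqref{eq:current}, they solve \eqref{eq:FPE}, so they equal $\rho_t$. The coefficients are therefore those determined by $\rho$.

Let $\Gamma_t=1+\|s_{\rho_t}\|_{\rho_t,*}$, which is in $L^2(0,T)$. On a ball $\cB_R$, the matrix $M_{\rho_t}^{-1/2}$ and its inverse are bounded. The Lipschitz constant of $M_{\rho_t}^{-1/2}$ and the supremum of $|b_{\rho_t}|$ on $\cB_R$ are at most $C_R\Gamma_t$. The equation without drift thus has a pathwise unique strong solution up to the exit time from $\cB_R$. Girsanov's theorem removes the drift up to that time, since $\Gamma\in L^2$ implies Novikov's condition. The corresponding density is a functional of the stopped path. Hence the law of the stopped solution is determined, and we let $R\to\infty$. Uniqueness also makes the laws from Step 3 consistent in $T$, which gives a solution on $[0,\infty)$.\qed

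\subsection{Proof of Theorem~\ref{thm:exp}}
Suppose that $\mu\in\cK$, $w\in\cH_\mu$, and $\xi=-\cL_\mu[w]$. Then $\xi\in L^2(\mu)\subset\cH_\mu$. By Proposition~\ref{prop:L}~(i),
\[
\|\xi\|_{L^2(\mu)}^2=-g_\mu(w,\xi)\le\sqrt2\,g_\mu(w,w)^{1/2}\|\xi\|_{L^2(\mu)},
\]
so that
\begin{equation}\label{eq:fisher}
g_\mu(w,w)\ge\tfrac12\|\cL_\mu[w]\|^2_{L^2(\mu)} .
\end{equation}

Fix a time at which \eqref{eq:flow} and \eqref{eq:EDE} hold. Let $c=\int\nabla V\,d\rho_t$, and let $\nu_c$ be the probability density proportional to $e^{c\cdot x}\nu$. Since $\rho_t$ is centered, $s_{\rho_t}+f_{\rho_t}=\nabla\log(\rho_t/\nu_c)$. A linear tilt does not change $\nabla^2V_1$. By the Bakry--\'Emery criterion and the Holley--Stroock perturbation lemma \cite[Chapter 5]{BGL14},
\[
\|\nabla\log(\rho_t/\nu_c)\|_{L^2(\rho_t)}^2\ge2\lambda\,\sH(\rho_t\|\nu_c).
\]
Both $\rho_t$ and $\nu$ are centered, so Jensen's inequality gives
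\[
\sH(\rho_t\|\nu_c)=\sH(\rho_t\|\nu)+\log\int e^{c\cdot x}d\nu\ge\sH(\rho_t\|\nu).
\]
With \eqref{eq:EDE} and \eqref{eq:fisher}, we conclude that $\frac d{dt}\sH(\rho_t\|\nu)\le-\lambda\sH(\rho_t\|\nu)$. This proves the entropy bound. The log-Sobolev inequality for $\nu$ implies $\W_2^2(\cdot,\nu)\le\frac2\lambda\sH(\cdot\|\nu)$ by the Otto--Villani theorem \cite[Chapter 9]{BGL14}. The bound on $\GW$ then follows from \eqref{eq:GWW}.

For sharpness, observe that $\nn\nn^\intercal(x-x')=x-x'$, and hence
\begin{equation}\label{eq:dilation}
\cL_\mu[\id](x)=2(x-m_\mu).
\end{equation}
Let $\nu=\gamma_{1/\lambda}$ and $\dot q_t=1-\lambda q_t$. By \eqref{eq:dilation}, the pair $\rho_t=\gamma_{q_t}$, $v_t(x)=\frac12(q_t^{-1}-\lambda)x$ is a normalized flow. Its relative entropy is $\frac d2(\lambda q_t-1-\log(\lambda q_t))$. Therefore $\sH(\rho_t\|\nu)/\sH(\rho_0\|\nu)\to e^{-\lambda t}$ as $q_0\to\infty$.\qed

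\subsection{Proof of Corollary~\ref{cor:heat}}
By \eqref{eq:super}, \eqref{eq:dilation}, and \eqref{eq:flow},
\[
\frac d{dt}\Var(\rho_t)=2\int x\cdot v_t\,d\rho_t=g_{\rho_t}(\id,v_t)=-\int x\cdot(s_{\rho_t}+f_{\rho_t})\,d\rho_t=d-\int x\cdot f_{\rho_t}\,d\rho_t .
\]
The integration by parts is valid because $\jb x|\nabla\rho_t|\in L^1$.

Now let $V=U=0$, so that $\Var(\rho_t)=q_td$ with $q_t=q+t$. Put
\[
H_t\coloneqq\sH(\rho_t\|\gamma_{q_t})=\Ent(\rho_t)+\tfrac d2\log(2\pi q_t)+\tfrac d2,\qquad w_t\coloneqq v_t-\frac{\id}{2q_t}.
\]
Then $\cL_{\rho_t}[w_t]=-\nabla\log(\rho_t/\gamma_{q_t})$. Since $g_{\rho_t}(\id,v_t)=d$ and $g_{\rho_t}(\id,\id)=2q_td$,
\[
\dot H_t=-g_{\rho_t}(v_t,v_t)+\frac d{2q_t}=-g_{\rho_t}(w_t,w_t)\le-\frac{H_t}{q_t}.
\]
The last step uses \eqref{eq:fisher} and the Gaussian log-Sobolev inequality. Thus $q_tH_t$ is nonincreasing.\qed

\section{Discussion and Concluding Remarks}\label{sec:discussion}
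The distance \eqref{eq:GW} has the same basic gradient flow theory for free energies as $\W_2$. The minimizing movement scheme converges, its limit solves a well-posed FPE, and that equation describes a diffusion. The only properties of optimal couplings that we used are the first-order condition \eqref{eq:EL} and their small distortion.

Several questions remain open. Our convergence proof uses compactness and gives no rate in $\tau$. We do not know whether uniqueness holds with only second moments, or for initial laws of infinite entropy such as point clouds. The variant of GW that compares squared distances is not covered: its mobility kernel is unbounded, and Step 2 of Proposition~\ref{prop:stab} would need a new estimate. Finally, it would be interesting to derive \eqref{eq:SDE} from a finite system of particles with pairwise friction.

\appendix

\section{Proofs of Lemma~\ref{lem:nondeg} and Proposition~\ref{prop:L}}\label{app:A}

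\begin{proof}[Proof of Lemma~\ref{lem:nondeg}]
The inequality $u\log(1/u)\le u|x|+e^{-|x|}$ shows that $\int\rho|\log\rho|\lesssim1$. Hence $\Ent(\mu)\le\int4\rho\log_+(4\rho)\lesssim1$. The moment bound is clear. By \eqref{eq:maxent}, $\det\Cov(\mu)\gtrsim1$. Since $\Cov(\mu)\lesssim I$, it follows that $S\coloneqq\Cov(\mu)\gtrsim I$.

For the last claim, assume that $Y$ is centered, and expand
\[
(Y-Y')\cdot A(Y-Y')=Y\cdot AY+Y'\cdot AY'-2\,Y\cdot AY'.
\]
The last term is orthogonal in $L^2$ to the first two. Its second moment is $4|S^{1/2}AS^{1/2}|^2\gtrsim|A|^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:L}]
\underline{Part (i)}.
Bound the minimum in \eqref{eq:Lbound} by $\jb{x'}$. This gives $|\cL_\rho[v](x)|_{x,*}\lesssim|v(x)|_x+\|v\|_\rho$, which proves boundedness. The identity for $g_\rho$ follows by exchanging $x$ and $x'$. Finally, $g_\rho(v,v)\le\iint|v(x)-v(x')|^2d\rho\,d\rho\le2\|v\|_{L^2(\rho)}^2$.

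\underline{Part (ii)}.
Choose $1\le R\lesssim1$ with $\rho(\cB_R)\ge\frac12$. Let $\hat\rho$ be $\rho$ conditioned on $\cB_R$, with mean $c$ and covariance $S\gtrsim I$. For $r(x)=\Omega x+b$,
\[
\int\omega|r|^2d\rho\gtrsim\int|r|^2d\hat\rho=\tr(\Omega S\Omega^\intercal)+|\Omega c+b|^2\gtrsim|r|_\cR^2 .
\]

To prove \eqref{eq:korn}, we may assume that $\varepsilon^2\coloneqq g_\rho(v,v)<\infty$. Put $\delta=\nn\cdot(v(x)-v(x'))$ and $\bar\delta(x)^2=\int\delta^2d\rho(x')$, so that
\begin{equation}\label{eq:lin}
(x-x')\cdot(v(x)-v(x'))=|x-x'|\,\delta .
\end{equation}
Multiply by $x'-c$ and integrate against $\hat\rho(dx')$. The left side becomes $-Sv(x)$ plus an affine function of $x$. So there are a matrix $A$ and a vector $b$ with
\[
|v(x)-Ax-b|\lesssim\jb x\,\bar\delta(x).
\]
Inserting this in \eqref{eq:lin} gives $|(x-x')\cdot A(x-x')|\lesssim|\delta|+\bar\delta(x)+\bar\delta(x')$ on $\cB_R\times\cB_R$. By Lemma~\ref{lem:nondeg}, $|A+A^\intercal|\lesssim\varepsilon$.

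Let $r_0(x)=\frac12(A-A^\intercal)x+b$ and $v_0=v-r_0$. Then $|v_0(x)|\lesssim\jb x(\bar\delta(x)+\varepsilon)$. The identity \eqref{eq:lin} also holds for $v_0$. Integrating it against $\hat\rho(dx')$ gives
\[
|x\cdot v_0(x)|\lesssim|v_0(x)|+\jb x\big(\bar\delta(x)+\varepsilon\big).
\]
Hence $|v_0(x)|_x\lesssim\bar\delta(x)+\varepsilon$, and $\|v_0\|_\rho\lesssim\varepsilon$. By \eqref{eq:43},
\[
|r_0|_\cR^2\lesssim\int\omega\,(v-v_0)\cdot r_0\,d\rho\lesssim|r_0|_\cR\Big(\sup_{|r|_\cR\le1}\Big|\int\omega\,v\cdot r\,d\rho\Big|+\varepsilon\Big).
\]
Since $\|r_0\|_\rho\lesssim|r_0|_\cR$, this proves \eqref{eq:korn}.

\underline{Part (iii)}.
By \eqref{eq:43} and (ii), the subspace $\cI_\rho$ is closed, $\cH_\rho=\cI_\rho\oplus\cR$, and $g_\rho$ is coercive on $\cI_\rho$. The Lax--Milgram theorem gives a unique $v\in\cI_\rho$ with $g_\rho(v,w)=\int\xi\cdot w\,d\rho$ for all $w\in\cI_\rho$, together with the stated bound. Both sides vanish for $w\in\cR$, so $\cL_\rho[v]=\xi$.
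\end{proof}

\section{Proof of Lemma~\ref{lem:chain}}\label{app:B}
Let $Z$ be as in \eqref{eq:super}. By \eqref{eq:43}, $\E\int_0^T\jb{Z_t}|\dot Z_t|\,dt<\infty$. We may therefore differentiate $\E V(Z_t-\E Z_t)+\frac12\E U(Z_t-Z_t')$ under the expectation, and the derivative is $\int f_{\rho_t}\cdot v_t\,d\rho_t$. It remains to treat the entropy.

For $\alpha\in(0,1)$, define $\beta$ on $[0,\infty)$ by $\beta(0)=0$ and $\beta'(u)=\log\frac{u+\alpha}{1+\alpha u}$. Then $\beta'$ is bounded, $\beta''$ is continuous, $0\le u\beta''(u)\le1$, and $|\beta'(u)|\le|\log u|$. Let a superscript $\varepsilon$ denote convolution in $x$ with a standard compactly supported mollifier. For $\chi\in C_c^\infty(\R^d)$ and $t_1<t_2$, the mollified continuity equation gives
\[
\int\chi\,\beta(\rho^\varepsilon_t)\,dx\,\Big|_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int\big(\chi\,\beta''(\rho^\varepsilon)\nabla\rho^\varepsilon+\beta'(\rho^\varepsilon)\nabla\chi\big)\cdot(\rho v)^\varepsilon\,dx\,dt .
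\]
By Cauchy--Schwarz,
\[
\beta''(\rho^\varepsilon)\,|\nabla\rho^\varepsilon|\,|(\rho v)^\varepsilon|\le\big(\rho|s_\rho|^2+\rho|v|^2\big)^\varepsilon .
\]
The right side converges in $L^1([0,T]\times\operatorname{supp}\chi)$. By generalized dominated convergence, we may let $\varepsilon\to0$.

Next let $\chi\uparrow1$ with $\|\nabla\chi\|_\infty\to0$. The term with $\nabla\chi$ vanishes in the limit, because $\beta'$ is bounded and $\rho v\in L^1$. The other term is dominated by $\rho\,|s_\rho|_{x,*}|v|_x\in L^1$. Thus
\[
\int\beta(\rho_t)\,dx\,\Big|_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int\rho_t\,\beta''(\rho_t)\,s_{\rho_t}\cdot v_t\,d\rho_t\,dt .
\]
As $\alpha\to0$, we have $u\beta''(u)\to1$ for $u>0$ and $\beta(u)\to u\log u-u$, with $|\beta(u)|\le u|\log u|+u$. Dominated convergence completes the proof.\qed

\end{document}
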